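\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the convergence of the Taylor expansion for differential equations driven by H\"older paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Baudoin and Zhang: the solution of a differential equation with analytic vector fields, driven by a $\beta$-H\"older path with $\beta>1/2$, is the sum of its Taylor expansion on a nonempty interval. We also recover their convergence criterion and their error bound. The argument rests on a product rule for the terms of the expansion and on Young's inequality. It uses no differentiability of the solution with respect to parameters, no complex differential equation and no rough path estimate. The statements for fractional Brownian motions with $H>1/2$ follow path by path.
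\end{abstract}

\tableofcontents

\section{Introduction}

This note has a deterministic part and a short stochastic part. The first concerns the equation
\begin{equation}\label{eq}
dX_t=\sum_{i=0}^d V_i(X_t)\,dy^i_t,\qquad X_0=x_0\in\R^n,
\end{equation}
in which $y$ is $\beta$-H\"older with $\beta>1/2$, the integrals are Young integrals \cite{Young}, and the vector fields are analytic near $x_0$. The Taylor expansion of $X$ is a series $x_0+\sum_k g_k$, where $g_k$ combines the $k$-fold iterated integrals of $y$ with coefficients $P_I$ computed from the vector fields at $x_0$.

The main result of Baudoin and Zhang \cite[Section 2.3]{BZ} has two halves. By their Theorem 2.4, the series converges absolutely to $X$ for small times. By their Theorem 2.9, a growth condition on the $P_I$ yields an explicit interval of validity and an explicit error bound. We prove both in full. For Lipschitz $y$, the first half is classical and follows by estimating each word $I$ separately (see \cite[Section 5.6.1]{BLM} for references). That method fails for $\beta<1$, since $P_I$ may grow like $k!$ while the bound on the iterated integrals decays like $(k!)^{-\beta}$.

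The proof in \cite{BZ} follows Ben Arous \cite{BA} in multiplying the equation by a parameter. It invokes the smooth dependence of solutions on initial data, identifies the $g_k$ with derivatives in the parameter, and solves the equation for complex parameters. The error bound then comes from iterating a singular integral inequality of Nualart and R\u{a}\c{s}canu \cite{NR} and estimating a Mittag-Leffler series. Feng and Zhang \cite{FZ} keep this scheme for rough paths, with Lyons' factorial decay theorem \cite{Lyons94,Lyons98} as an input. Further factorial estimates, for remainders and for trees, are proved in \cite{BLY} and \cite{Boe}.

We work with the series and never estimate the solution. Integration by parts shows that the map sending a function to its expansion respects products. The sum of the H\"older norms of the terms up to order $N$ is therefore a submultiplicative seminorm, and a one-line induction bounds it uniformly in $N$. This gives the convergence and also identifies the sum. For the second half, we obtain factorial decay by applying Young's inequality on $k$ equal subintervals, and we extend the identification by the identity theorem in one real variable. Fractional calculus is needed only to express the error in the norms of \cite{BZ}.

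The individual devices have earlier sources. The product rule is a graded form of the shuffle identity of Ree \cite{Ree} and Fliess \cite{Fliess}, and identity (\ref{exchange}) below is an analogue of Gr\"obner's exchange theorem for Lie series \cite{Grobner}. Absolute summation level by level is used to multiply signature series in \cite{CST} and \cite{AGH}. The induction is Cauchy's method of majorants. Checking that a series solves the equation by substitution appears in \cite[Theorem 5.1]{Gub} and \cite[Lemma 2.5]{BZ}, and we take the rescaling $y\mapsto zy$ from \cite{BA,BZ}. The rate $(k!)^{-\beta}$ is due to Lyons \cite{Lyons94}. The weights in our proof of it are a discrete form of Bielecki's exponential weights \cite{Bielecki}, which are standard for these equations \cite{NR}. What this note contributes is the short route through these devices.

In the second part, $y$ is a fractional Brownian motion together with the time variable, and we record the resulting almost sure statements.

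\section{Taylor expansion for equations with a H\"older driver}

This section contains the whole proof, arranged as follows.
\begin{enumerate}
\item Section 2.1 lists the standard facts that we use.
\item Section 2.2 defines the expansion and proves the product rule.
\item Section 2.3 proves the two halves of the main result.
\end{enumerate}

\subsection{Preliminaries: Young integrals}

Our standing assumptions are those of \cite{BZ}.
\begin{enumerate}
\item The $V_i$ are smooth Lipschitz vector fields on $\R^n$ with Lipschitz derivatives. They are real analytic on the ball $U=\{x:|x-x_0|<C\}$, where $0<C\le\infty$ and $|\cdot|$ is the Euclidean norm.
\item The path $y:[0,\infty)\to\R^{d+1}$ is $\beta$-H\"older on compact intervals, with $1/2<\beta\le1$.
\end{enumerate}
On each interval $[0,t]$, equation (\ref{eq}) then has exactly one $\beta$-H\"older solution $X$; see \cite{Lyons94,NR}.

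For a compact interval $\Delta$ of length $|\Delta|$, let $[u]_\Delta$ be the $\beta$-H\"older seminorm of $u$ on $\Delta$, and put
\[
\|u\|_\Delta=\sup_\Delta|u|+|\Delta|^\beta[u]_\Delta .
\]
This norm is complete and increases with $\Delta$. It satisfies $\|1\|_\Delta=1$ and $\|uv\|_\Delta\le\|u\|_\Delta\|v\|_\Delta$.

Young integrals of $\beta$-H\"older functions obey the usual rules: $d(uv)=u\,dv+v\,du$, and $v\,du=vw\,dy^i$ if $du=w\,dy^i$. Young's inequality \cite{Young} provides a constant $c_\beta\ge1$ such that
\[
\Big|\int_\sigma^\tau u\,dy^i-u(\sigma)(y^i_\tau-y^i_\sigma)\Big|\le c_\beta[u]_\Delta[y^i]_\Delta(\tau-\sigma)^{2\beta},\qquad[\sigma,\tau]\subset\Delta .
\]
In particular $|\int_\sigma^\tau u\,dy^i|\le c_\beta[y^i]_\Delta\|u\|_\Delta(\tau-\sigma)^\beta$, so that
\begin{equation}\label{young}
\Big\|\int_{\min\Delta}^{\,\cdot}u\,dy^i\Big\|_\Delta\le 2c_\beta[y^i]_\Delta|\Delta|^\beta\,\|u\|_\Delta .
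\end{equation}
Given $t>0$, we write
\[
\|u\|=\|u\|_{[0,t]},\qquad J_iu=\int_0^{\,\cdot}u\,dy^i,\qquad \eps=\eps(t)=2c_\beta\, t^\beta\max_i\,[y^i]_{[0,t]} .
\]
Thus $\|J_iu\|\le\eps\|u\|$, and $\eps(t)$ decreases to $0$ as $t\downarrow0$.

The rest of this subsection is used only for the error bound (\ref{error}). For $1-\beta<\alpha<1/2$, that bound involves the quantities
\begin{align*}
\Lambda_\alpha(t,y)&=\frac1{\Gamma(1-\alpha)}\sup_{0<s<\tau<t}\big|D^{1-\alpha}_{\tau-}y_{\tau-}(s)\big|,\\
\|y\|_{\alpha,t,\infty}&=\sup_{0\le s\le t}\Big(|y_s|+\int_0^s\frac{|y_s-y_w|}{(s-w)^{1+\alpha}}\,dw\Big),\\
C_\alpha(t)&=\Big(\frac1{\alpha(1-\alpha)}+t^\alpha\Big)(1+t^\alpha)\,\Gamma(1-2\alpha)\,t^{1-2\alpha}.
\end{align*}
Here $y_{\tau-}=y-y_\tau$, and $D^{1-\alpha}_{\tau-}$ is the right Weyl derivative. The left Weyl derivative is
\[
D^\alpha_{\sigma+}u(s)=\frac1{\Gamma(1-\alpha)}\Big(\frac{u(s)}{(s-\sigma)^\alpha}+\alpha\int_\sigma^s\frac{u(s)-u(w)}{(s-w)^{1+\alpha}}\,dw\Big).
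\]
For $\beta$-H\"older $u$, Z\"ahle's formula \cite{Zahle} reads $\int_\sigma^\tau u\,dy^i=(-1)^\alpha\int_\sigma^\tau D^\alpha_{\sigma+}u(s)\,D^{1-\alpha}_{\tau-}y^i_{\tau-}(s)\,ds$. Taking absolute values gives, for $[\sigma,\tau]\subset[0,t]$,
\begin{equation}\label{zahle}
\Big|\int_\sigma^\tau u\,dy^i\Big|\le\Lambda_\alpha(t,y)\int_\sigma^\tau\Big(\frac{|u(s)|}{(s-\sigma)^\alpha}+\int_\sigma^s\frac{|u(s)-u(w)|}{(s-w)^{1+\alpha}}\,dw\Big)ds .
\end{equation}

\subsection{The Taylor expansion and its product rule}

The iterated integral of a word $I=(i_1,\dots,i_k)\in\{0,\dots,d\}^k$ of length $|I|=k$ is the function $S^I=J_{i_k}\cdots J_{i_1}1$. We let vector fields act on functions as derivations. Put $\xi_j(x)=x^j-x_0^j$, so that $V_i\xi_j$ is the $j$-th component $V_i^j$ of $V_i$.

\begin{definition}
The Taylor expansion of (\ref{eq}) is the series $x_0+\sum_{k\ge1}g_k$, where
\[
g_k=\sum_{|I|=k}P_I\,S^I,\qquad P_I^j=(V_{i_1}\cdots V_{i_k}\xi_j)(x_0).
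\]
More generally, for a smooth $f:\R^n\to\R$ we define the functions of time
\[
\Phi_0f=f(x_0),\qquad \Phi_kf=\sum_{|I|=k}(V_{i_1}\cdots V_{i_k}f)(x_0)\,S^I .
\]
\end{definition}

Thus $g_k^j=\Phi_k\xi_j$. The map $\Phi_k$ is linear, and $\Phi_kf$ depends only on the derivatives of $f$ at $x_0$ of order at most $k$. Splitting off the last letter of each word gives
\begin{equation}\label{rec}
\Phi_{k+1}f=\sum_iJ_i\Phi_k(V_if).
\end{equation}

\begin{proposition}\label{product}
For smooth $f,h$ and $k\ge0$, we have $\Phi_k(fh)=\sum_{p+q=k}\Phi_pf\;\Phi_qh$.
\end{proposition}

\begin{proof}
This is clear for $k=0$. Assume it for $k$. The left side below vanishes at time $0$, so integration by parts and (\ref{rec}) give
\[
\sum_{p+q=k+1}\Phi_pf\;\Phi_qh=\sum_iJ_i\sum_{p+q=k}\big(\Phi_p(V_if)\,\Phi_qh+\Phi_pf\;\Phi_q(V_ih)\big).
\]
By the induction hypothesis and Leibniz' rule, the right side is $\sum_iJ_i\Phi_k(V_i(fh))=\Phi_{k+1}(fh)$.
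\end{proof}

Write $\Phi_kV_i$ for the vector with components $\Phi_k(V_i^j)$. Both theorems will follow from the next observation.

\begin{lemma}\label{verify}
Suppose that $\sum_k\|\Phi_kV_i\|<\infty$ for every $i$. Then $\sum_k\|g_k\|<\infty$. If in addition $G=x_0+\sum_{k\ge1}g_k$ satisfies
\begin{equation}\label{exchange}
\sum_{k\ge0}\Phi_kV_i=V_i(G)\quad\text{on }[0,t],\qquad i=0,\dots,d,
\end{equation}
then $G=X$ on $[0,t]$.
\end{lemma}

\begin{proof}
By (\ref{rec}), $g_{k+1}=\sum_iJ_i\Phi_kV_i$. The $J_i$ are bounded, which gives the first claim and allows us to sum over $k$. Under (\ref{exchange}) the result is $G=x_0+\sum_iJ_i(V_i(G))$, which is equation (\ref{eq}).
\end{proof}

\subsection{Convergence of the expansion}

\subsubsection{The general result}

Since the $V_i$ are analytic at $x_0$, we can fix $\rho,L>0$ such that, for every $j$ and with $m$ ranging over multi-indices,
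\[
V_i^j=\sum_mb^j_{i,m}\,\xi^m\quad\text{on the cube }\max_l|\xi_l|\le\rho,\qquad\sum_{i,m}|b^j_{i,m}|\,\rho^{|m|}\le L .
\]
The following statement contains \cite[Theorem 2.4]{BZ}.

\begin{theorem}\label{general}
Suppose that $L\eps(t)\le\rho$, as is the case for all small $t>0$. Then $\sum_k\|g_k\|<\infty$, identity (\ref{exchange}) holds, and
\[
X=x_0+\sum_{k\ge1}g_k\quad\text{on }[0,t].
\]
\end{theorem}

\begin{proof}
Consider the seminorms $p_N(f)=\sum_{k=0}^N\|\Phi_kf\|$. We have $p_N(1)=1$, and $p_N(fh)\le p_N(f)\,p_N(h)$ by Proposition \ref{product}. Moreover $p_N(f)$ is unchanged when $f$ is replaced by its Taylor polynomial of degree $N$ at $x_0$.

We claim that $p_N(\xi_j)\le\rho$ for all $N$ and $j$. Indeed $p_0(\xi_j)=0$. If the claim holds for $N$, then $p_N(\xi^m)\le\rho^{|m|}$, and (\ref{rec}) gives
\[
p_{N+1}(\xi_j)\le\eps\sum_ip_N(V_i^j)\le\eps\sum_i\sum_{|m|\le N}|b^j_{i,m}|\,\rho^{|m|}\le\eps L\le\rho .
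\]
Letting $N\to\infty$, we get $\sum_k\|\Phi_k(\xi^m)\|\le\rho^{|m|}$ for every $m$. In particular $G=x_0+\sum_kg_k$ converges absolutely and takes its values in the cube. By Proposition \ref{product} and the Cauchy product formula, $\sum_k\Phi_k(\xi^m)=(G-x_0)^m$. Hence
\[
\sum_k\Phi_k(V_i^j)=\sum_k\sum_mb^j_{i,m}\Phi_k(\xi^m)=\sum_mb^j_{i,m}(G-x_0)^m=V_i^j(G).
\]
In the double series the terms with $|m|>k$ vanish, and the norms of all the terms add up to at most $L$. This justifies the interchange and shows that $\sum_k\|\Phi_kV_i\|<\infty$. Lemma \ref{verify} now applies.
\end{proof}

\begin{remark}
The proof also gives a rate. If $q=L\eps(t)/\rho\in(0,1)$, applying it to the path $y/q$ yields $\sum_kq^{-k}\|g_k^j\|\le\rho$. Therefore $\|X^j-x_0^j-\sum_{k=1}^Ng_k^j\|\le\rho\,q^{N+1}$.
\end{remark}

\subsubsection{The criterion and the error bound}

We first estimate iterated integrals.

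\begin{proposition}\label{decay}
For every $\beta$-H\"older $u$ and every word $(i_1,\dots,i_k)$ with $k\ge0$,
\[
\|J_{i_k}\cdots J_{i_1}u\|\le\frac{(4\eps)^k}{(k!)^\beta}\,\|u\| .
\]
\end{proposition}

\begin{proof}
Let $k\ge1$, and cut $[0,t]$ into consecutive intervals $\Delta_1,\dots,\Delta_k$ of length $t/k$. Splitting the integral accordingly and using (\ref{young}) on each piece, we get for any $\beta$-H\"older $v$
\[
\|J_iv\|_{\Delta_l}\le\eps k^{-\beta}\big(\|v\|_{\Delta_1}+\dots+\|v\|_{\Delta_l}\big).
\]
So if $\|v\|_{\Delta_l}\le2^{l-1}\mu$ for all $l$, then $J_iv$ obeys the same bounds with $\mu$ multiplied by $2\eps k^{-\beta}$. Start from $v=u$ and $\mu=\|u\|$, and apply this $k$ times. Since $\|v\|\le k^\beta\sum_l\|v\|_{\Delta_l}$ for any $v$,
\[
\|J_{i_k}\cdots J_{i_1}u\|\le k^\beta\,2^k\,(2\eps k^{-\beta})^k\,\|u\| .
\]
It remains to note that $k^{k-1}\ge k!$.
\end{proof}

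For $r>1$ put
\[
T_C(r)=\inf\Big\{s\ge0:\ \sum_{k\ge1}r^k|g_k(s)|\ge C\Big\},\qquad\inf\emptyset=\infty .
\]
The next statement contains \cite[Theorem 2.9]{BZ}, whose hypothesis $\gamma<1-2\alpha$ implies $\gamma<2\beta-1\le\beta$. The wider range of $\gamma$ in part (i) corresponds to the one in \cite{FZ}.

\begin{theorem}\label{criterion}
Suppose that, for some $M>0$ and $0<\gamma<\beta$, all nonempty words satisfy
\begin{equation}\label{growth}
|P_I|\le\Gamma(\gamma|I|)\,M^{|I|}.
\end{equation}
Let $r>1$.
\begin{enumerate}
\item[(i)] We have $T_C(r)>0$, and $T_C(r)=\infty$ if $C=\infty$. For $0\le t<T_C(r)$,
\[
X_t=x_0+\sum_{k\ge1}g_k(t).
\]
\item[(ii)] Let $1-\beta<\alpha<1/2$ be such that $\delta=1-2\alpha-\gamma>0$. There is a constant $K$, depending only on $\alpha,\gamma,M,d$, such that for $0<t<T_C(r)$ and $N\ge1$,
\begin{equation}\label{error}
\Big|X_t-x_0-\sum_{k=1}^Ng_k(t)\Big|\le K\,\|y\|_{\alpha,t,\infty}\,\frac{\lambda^N}{\Gamma(\delta N)}\,e^{2\lambda^{1/\delta}},
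\end{equation}
where $\lambda=M(d+1)\Lambda_\alpha(t,y)C_\alpha(t)$. At $t=0$ the error is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0<\eta\le1$ and $k\ge1$, Jensen's inequality gives $\eta k\,\Gamma(\eta k)=\int_0^\infty s^{\eta k}e^{-s}ds\le(k!)^\eta$. Hence
\begin{equation}\label{gamma}
\Gamma(\eta k)\le(k!)^\eta/\eta .
\end{equation}

(i) Note that $\Phi_kV_i=\sum_{|I|=k}P_{(I,i)}S^I$. By (\ref{growth}), (\ref{gamma}) and Proposition \ref{decay} with $u=1$, for any $t>0$,
\[
\|\Phi_kV_i\|\le\frac{M(k+1)}{\gamma}\,\frac{(4(d+1)M\eps)^k}{(k!)^{\beta-\gamma}},\qquad\|g_{k+1}^j\|\le\eps\sum_i\|\Phi_kV_i\| .
\]
So the power series $\sum_kz^k\Phi_kV_i$ and $G_z=x_0+\sum_kz^kg_k$ converge absolutely in norm for every $z\in\R$. In particular $s\mapsto\sum_kr^k|g_k(s)|$ is finite and continuous on $[0,\infty)$, and it vanishes at $0$. This proves the claims on $T_C(r)$.

Now let $0<t<T_C(r)$ and $s\in[0,t]$. For $z\in(-r,r)$ we have $G_z(s)\in U$, so both sides of
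\[
\sum_kz^k\,\Phi_kV_i(s)=V_i(G_z(s))
\]
are real analytic functions of $z\in(-r,r)$. Replacing $y$ by $zy$ multiplies $\Phi_k$ by $z^k$ and $\eps$ by $|z|$. Theorem \ref{general}, applied to $zy$, therefore shows that the two sides agree for small $|z|$. By the identity theorem they agree at $z=1$. This is (\ref{exchange}), and Lemma \ref{verify} gives $X=G_1$ on $[0,t]$.

(ii) It remains to bound the tail of the series in the required norms. Put $\theta=1-\alpha$, $\Lambda=\Lambda_\alpha(t,y)$, $Y=\|y\|_{\alpha,t,\infty}$ and $A=\Lambda C_\alpha(t)$. As $1/2<\theta<\beta$, we may use Proposition \ref{decay} with the exponent $\theta$ in place of $\beta$. From now on $\|\cdot\|$ and $\eps$ refer to this exponent.

Taking $u=1$ and then $u=y^j-y^j_0$ in (\ref{zahle}), we find
\[
|y^i_\tau-y^i_\sigma|\le2\Lambda(\tau-\sigma)^\theta,\qquad|S^{(j,i)}(\tau)-S^{(j,i)}(\sigma)|\le(4+t^\alpha)\Lambda Y(\tau-\sigma)^\theta .
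\]
Since $\alpha(1-\alpha)\le1/4$ and $\Gamma(1-2\alpha)\ge1$, we have $(4+t^\alpha)t^\theta\le C_\alpha(t)$. Hence $\eps\le c_\theta A$ and $\|S^{(j,i)}\|\le2AY$. For $|I|=k+1\ge2$, Proposition \ref{decay} with $u=S^{(i_1,i_2)}$ gives
\[
|S^I(t)|\le\frac{2Y(4c_\theta)^{k-1}A^k}{((k-1)!)^\theta}.
\]
Sum over the $(d+1)^{k+1}$ words, using (\ref{growth}), (\ref{gamma}) and $\theta-\gamma=\alpha+\delta$. This yields
\[
|g_{k+1}(t)|\le a_k\,Y\,\frac{\lambda^k}{(k!)^\delta},\qquad a_k=\frac{2(d+1)M}{\gamma}\,\frac{k(k+1)(4c_\theta)^{k-1}}{(k!)^\alpha}.
\]
For $k=N+l$ with $l\ge0$, the inequality $k!\ge N!\,l!$ and (\ref{gamma}) give
\[
\frac{\lambda^k}{(k!)^\delta}\le\frac{\lambda^N}{(N!)^\delta}\Big(\frac{\lambda^{l/\delta}}{l!}\Big)^\delta\le\frac{\lambda^N}{\delta\,\Gamma(\delta N)}\,e^{\delta\lambda^{1/\delta}} .
\]
Summing over $k\ge N$ proves (\ref{error}) with $K=\delta^{-1}\sum_{k\ge1}a_k$, which is finite and depends only on $\alpha,\gamma,M,d$.
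\end{proof}

\section{Taylor expansion for equations with a fractional Brownian driver}

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion with Hurst parameter $H>1/2$, and take $y_t=(t,B_t)$ in (\ref{eq}). We use the completed natural filtration of $B$. Almost surely, $y$ is H\"older of every order less than $H$ on compact intervals. The following consequence of Section 2 contains \cite[Theorems 3.1 and 3.2]{BZ}.

\begin{theorem}
There is an almost surely positive stopping time $T$ such that, almost surely, the series $x_0+\sum_kg_k(t)$ converges absolutely to $X_t$ for all $t<T$.

If (\ref{growth}) holds with $0<\gamma<H$, then conclusion (i) of Theorem \ref{criterion} holds almost surely. If moreover $1-H<\alpha<1/2$ and $\gamma<1-2\alpha$, so does conclusion (ii).
\end{theorem}

\begin{proof}
Fix $\beta\in(1/2,H)$. The process $\eps(t)$ is adapted and nondecreasing, and it starts from $0$. It is continuous because $y$ is H\"older of some order larger than $\beta$. Thus $T=\inf\{t:L\eps(t)\ge\rho\}$ is an almost surely positive stopping time, and Theorem \ref{general} applies for $t<T$. For the other claims, apply Theorem \ref{criterion} with $\beta<H$ chosen larger than $\gamma$ and, for (ii), larger than $1-\alpha$.
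\end{proof}

\begin{remark}
Section 3.2 of \cite{BZ} treats the condition $|P_I|\le M^{|I|}(|I|!)^\gamma$ with $\gamma<1/2$ by a Borel--Cantelli argument. By Stirling's formula, this condition implies (\ref{growth}) with exponent $1/2<H$ and a larger $M$. The almost sure convergence obtained there is therefore also covered by the theorem above. The $L^2$ estimates of that section are not treated here.
\end{remark}

\end{document}
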